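\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\CC}{{\mathcal C}}

\begin{document}
\title{A sharp criterion for non-simultaneous blow-up\\
in semilinear parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the system
$$
\partial_t u=D_1\Delta u+a_1u^{p_1}v^{q_1},\qquad
\partial_t v=D_2\Delta v+a_2u^{p_2}v^{q_2}
$$
in $\R^N$, where the coefficients $a_i(x,t)$ and the initial functions
lie between positive constants.
We prove that, within this class, $u$ can blow up while $v$ stays bounded if and only if
$$
p_1>p_2+1\qquad\mbox{or}\qquad p_1=p_2+1>\frac{N+1}{N-1}.
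$$
No symmetry, monotonicity or blow-up rate is assumed, and $D_1$, $D_2>0$ are arbitrary.
The second alternative has no counterpart for the kinetic system.
For the system with the reaction terms $u^{p_1}+v^{q_1}$ and $u^{p_2}+v^{q_2}$
we settle the critical case $p_1=p_2+1$ completely if $N\le 2$,
and for all but $N-2$ values of $p_1$ if $N\ge 3$.
\end{abstract}

\section{Introduction}
This paper deals with nonnegative solutions to
\begin{equation}
\tag{P}
\left\{
\begin{array}{ll}
\partial_t u=D_1\Delta u+a_1(x,t)u^{p_1}v^{q_1} & \quad\mbox{in}\quad\R^N\times(0,T),\vspace{3pt}\\
\partial_t v=D_2\Delta v+a_2(x,t)u^{p_2}v^{q_2} & \quad\mbox{in}\quad\R^N\times(0,T),\vspace{3pt}\\
(u(\cdot,0),v(\cdot,0))=(u_0,v_0) & \quad\mbox{in}\quad\R^N,
\end{array}
\right.
\end{equation}
and to its additive counterpart
\begin{equation}
\tag{P'}
\left\{
\begin{array}{ll}
\partial_t u=D_1\Delta u+u^{p_1}+v^{q_1} & \quad\mbox{in}\quad\R^N\times(0,T),\vspace{3pt}\\
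\partial_t v=D_2\Delta v+u^{p_2}+v^{q_2} & \quad\mbox{in}\quad\R^N\times(0,T),\vspace{3pt}\\
(u(\cdot,0),v(\cdot,0))=(u_0,v_0) & \quad\mbox{in}\quad\R^N.
\end{array}
\right.
\end{equation}
Here $N\ge1$, $0<T<\infty$, $D_i>0$, $p_i,q_i\ge0$, and $u_0$, $v_0$ are
nonnegative, bounded and continuous.
The coefficients $a_1$ and $a_2$ are measurable and satisfy
\begin{equation}
\label{eq:1.1}
0<\inf a_i\le\sup a_i<\infty,\qquad i=1,2.
\end{equation}
Problem~(P) with $a_1=a_2=1$ is the system of Escobedo and Levine \cite{EL}.
A basic question on these systems is whether the blow-up of one component
forces the blow-up of the other.
For positive solutions to the kinetic system $u'=u^{p_1}v^{q_1}$, $v'=u^{p_2}v^{q_2}$,
the relation $u^{p_2-p_1}u'=v^{q_1-q_2}v'$ shows that
$u$ can blow up with $v$ bounded exactly when
\begin{equation}
\label{eq:1.2}
p_1>p_2+1.
\end{equation}
For $D_1=D_2$ and $a_1=a_2=1$, the closest earlier results are as follows.
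\begin{itemize}
\item[(1)]
Quir\'os and Rossi \cite{QR} showed that \eqref{eq:1.2} is also the criterion for problem~(P),
under additional hypotheses on the solution.
\item[(2)]
Souplet and Tayachi \cite{ST} studied problem~(P') with $p_i,q_i>1$.
They showed that one component may stay bounded if $p_1>p_2+1$ or $q_2>q_1+1$,
and that this is impossible if $p_1<p_2+1$ and $q_2<q_1+1$.
\item[(3)]
For the Dirichlet problem associated with (P'), Rossi and Souplet \cite{RS} showed that
simultaneous blow-up also occurs in the range where either component may blow up alone.
\end{itemize}
Related systems are treated in \cite{BQR, DF}.
To our knowledge, the critical case $p_1=p_2+1$ has remained open for general solutions
to both problems.
In this case $v$ is expected to diverge only logarithmically,
so a lower bound of $u$ is needed on arbitrarily many scales around one point.
Such a bound cannot be read off from a known blow-up profile.
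Already for a single equation, the $L^\infty$ norm of a solution may oscillate
and grow arbitrarily fast (see \cite{QS}).

We show that the critical case is governed by the exponent
$$
p_*:=\frac{N+1}{N-1}\quad\mbox{if}\quad N\ge2,\qquad p_*:=\infty\quad\mbox{if}\quad N=1,
$$
and we distinguish four cases:
\begin{equation*}
\begin{array}{ll}
{\rm (A)}\quad p_1<p_2+1; & \qquad{\rm (B)}\quad p_1=p_2+1\le p_*;\vspace{5pt}\\
{\rm (C)}\quad p_1=p_2+1>p_*; & \qquad{\rm (D)}\quad p_1>p_2+1.
\end{array}
\end{equation*}
Let $G(x,t):=(4\pi t)^{-N/2}\exp(-|x|^2/4t)$ and $S(t)\varphi:=G(\cdot,t)*\varphi$. Put
$$
\G_i[f](x,t):=\int_0^t[S(D_i(t-s))f(s)](x)\,ds,\qquad i=1,2.
$$
\begin{definition}
A solution to problem~{\rm (P)} in $\R^N\times[0,T)$ is a pair $(u,v)$
of nonnegative continuous functions, bounded in $\R^N\times[0,T']$ for every $T'<T$, such that
$$
u=S(D_1t)u_0+\G_1[a_1u^{p_1}v^{q_1}],\qquad v=S(D_2t)v_0+\G_2[a_2u^{p_2}v^{q_2}].
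$$
Solutions to problem~{\rm (P')} are defined in the same way.
We say that $u$ blows up alone if $u$ is unbounded and $v$ is bounded in $\R^N\times[0,T)$.
\end{definition}

Our first theorem decides all four cases for problem~(P).
\begin{theorem}
\label{Theorem:1.1}
Let $N\ge1$, $D_1,D_2>0$ and $p_i,q_i\ge0$.
\begin{itemize}
\item[{\rm (a)}]
In cases {\rm (A)} and {\rm (B)}, every solution to problem~{\rm (P)} in $\R^N\times[0,T)$
has the following properties.
\begin{itemize}
\item[{\rm (i)}]
If $v$ is bounded and $v_0\not\equiv0$, then $u$ is bounded in $B(0,R)\times[0,T)$ for every $R>0$.
If in addition $\inf v_0>0$, then $u$ is bounded in $\R^N\times[0,T)$.
\item[{\rm (ii)}]
If $q_2>q_1+1$, $\inf u_0>0$ and $\inf v_0>0$,
then $u$ is bounded in $\R^N\times[0,T)$, whether or not $v$ is.
\end{itemize}
\item[{\rm (b)}]
In case {\rm (C)}, there exist $T>0$, smooth coefficients in $\R^N\times[0,T)$ satisfying \eqref{eq:1.1},
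and a solution to problem~{\rm (P)} with $u_0=v_0=1$ such that $u$ blows up alone.
Moreover, $u$ is bounded outside every neighborhood of the point $(0,T)$.
\item[{\rm (c)}]
In case {\rm (D)}, let $a_1$, $a_2$ be any coefficients in $\R^N\times(0,\infty)$ satisfying \eqref{eq:1.1}.
If $v_0=1$ and $\inf u_0$ is sufficiently large, then $u$ blows up alone at a finite time.
\end{itemize}
\end{theorem}
\begin{remark}
\rm
Suppose that neither $p_1=p_2+1>p_*$ nor $q_2=q_1+1>p_*$ holds. This is automatic if $N=1$.
Exchanging the roles of $u$ and $v$, we obtain the following classification of
finite-time blow-up for initial functions with positive infima.
If $p_1\le p_2+1$ and $q_2\le q_1+1$, both components are always unbounded.
If $p_1>p_2+1$ and $q_2\le q_1+1$, it is always $u$ that blows up alone, and symmetrically for $v$.
If $p_1>p_2+1$ and $q_2>q_1+1$, either component can blow up alone.
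\end{remark}

For problem~(P') an energy is available once $v$ is bounded, and we can go beyond $p_*$.
\begin{theorem}
\label{Theorem:1.2}
Let $N\ge1$, $D_1,D_2>0$ and $p_i,q_i\ge0$. If $p_1=p_2+1$, assume that
\begin{equation}
\label{eq:1.3}
p_1\ne\frac{j+2}{j-2}\quad\mbox{for all integers $j$ with $3\le j\le N$}.
\end{equation}
Then problem~{\rm (P')} has, for some $T>0$ and some initial functions,
a solution for which $u$ blows up alone if and only if $p_1>p_2+1$.
\end{theorem}
\begin{remark}
\rm
(i) Condition~\eqref{eq:1.3} is void if $N\le2$, and it excludes only $p_1=5$ if $N=3$.
\newline
(ii) Theorem~\ref{Theorem:1.2} fails in case (C) if the reaction terms of (P')
are multiplied by coefficients satisfying \eqref{eq:1.1}.
Indeed, the solution in Theorem~\ref{Theorem:1.1}~(b) has $u\ge1$ and $1\le v\le C$,
so it also solves such a system.
\newline
(iii) Two questions are not settled here.
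One is the critical case of problem~(P') at the exponents excluded by \eqref{eq:1.3}.
The other is whether the example in Theorem~\ref{Theorem:1.1}~(b)
can be realized with constant coefficients.
\end{remark}

For the proof of Theorem~\ref{Theorem:1.1} we trace a large value of $u$ backward in time
along a chain of parabolic cylinders.
A cylinder of size $\lambda$ contributes at least $c\lambda^{N-2/(p_1-1)}$ to the integral of $u^{p_1}$,
and this exponent is at most $1$ exactly when $p_1\le p_*$.
In that case we show that the chain cannot leave a backward paraboloid,
which makes $v$ large.
If $p_1>p_*$, a chain can enter the paraboloid from outside,
and we turn such a chain into a solution by means of a supersolution.
The proof of Theorem~\ref{Theorem:1.2} relies on the energy of Giga and Kohn \cite{GK1, GK2}
and on the analysis of a defect measure.
For the single equation $\partial_tu=\Delta u+|u|^{p-1}u$,
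the role of condition~\eqref{eq:1.3} in such an analysis is known from
Wang and Wei \cite{WW} (see also \cite{WWW}).

Section~2 contains estimates of heat potentials.
Cases (A) and (B) are treated in Section~3, and cases (C) and (D) in Section~4.
Theorem~\ref{Theorem:1.2} is proved in Section~5.

\section{Preliminaries}
The letters $C$ and $c$ stand for positive constants whose values may vary.
For $z=(x,t)$ and $z'=(x',t')$ put
$$
d(z,z'):=\max\{|x-x'|,|t-t'|^{1/2}\},\qquad
Q(z,r):=\{z'\,:\,d(z,z')\le r,\ t'\le t\}.
$$
By a {\it source} we mean a nonnegative measurable function in $\R^N\times(0,T)$
which is bounded in $\R^N\times(0,T')$ for every $T'<T$.
Sources are extended by zero to $t\le 0$. For $\tau>0$ we write
$$
\G_i^\tau[f](x,t):=\int_{t-\tau}^t[S(D_i(t-s))f(s)](x)\,ds.
$$
Unless stated otherwise, inequalities between functions hold in $\R^N\times(0,T)$.
\begin{lemma}
\label{Lemma:2.1}
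Let $f$ be a source and $i\in\{1,2\}$.
\begin{itemize}
\item[{\rm (i)}] If $w\ge\G_i[f]$, then $\G_i[f\chi_{\{w\le L\}}]\le2L$ for every $L>0$.
\item[{\rm (ii)}] If $\G_i[f]\le M$, then
$\iint_{Q(z,r)}f\le CMr^N$ for $z\in\R^N\times(0,T)$ and $r>0$,
where $C$ depends only on $N$ and $D_i$.
\end{itemize}
\end{lemma}
{\bf Proof.}
For (i) we may assume that $w=\G_i[f]$.
Take a smooth, concave, nondecreasing function $\Phi$ on $[0,\infty)$ with
$\Phi(s)=s$ on $[0,L]$ and $\Phi\le2L$.
Since $w\in W^{2,1}_{\gamma,{\rm loc}}$ for all $\gamma<\infty$, we have
$$
(\partial_t-D_i\Delta)\Phi(w)\ge\Phi'(w)f\ge f\chi_{\{w\le L\}}
$$
almost everywhere.
The comparison principle gives $\G_i[f\chi_{\{w\le L\}}]\le\Phi(w)\le2L$.

For (ii) let $z=(x,t)$. If $(y,s)\in Q(z,r)$ and $s<t$, then
$\int_{B(x,2r)}G(\xi-y,D_i(t-s))\,d\xi\ge c$.
It remains to integrate the inequality $\G_i[f](\xi,t)\le M$ over $\xi\in B(x,2r)$.
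$\Box$\vspace{5pt}

The next lemma passes from one diffusion coefficient to the other at the cost of a logarithm.
\begin{lemma}
\label{Lemma:2.2}
Let $i,j\in\{1,2\}$, and let $f$ be a source with $f\le\Lambda$ and $\G_j[f]\le M$. Then
$$
\G_i^\tau[f]\le CM\log\left(1+\frac{\tau\Lambda}{M}\right),\qquad\tau>0,
$$
where $C$ depends only on $N$, $D_1$ and $D_2$.
\end{lemma}
{\bf Proof.}
The part of the integral with $t-s\le M/\Lambda$ is at most $\min\{\tau\Lambda,M\}$.
For $r>0$, we cover $\R^N$ by balls of radius $r$ with centers in a lattice of mesh $cr$.
Then Lemma~\ref{Lemma:2.1}~(ii) yields
$$
\int_{t-2r^2}^{t-r^2}[S(D_i(t-s))f(s)](x)\,ds\le CM\sum_{n\in{\bf Z}^N}e^{-c|n|^2}\le CM.
$$
We add these estimates over those $r^2=2^lM/\Lambda$, $l=0,1,\dots$, which are less than $\tau$.
$\Box$

\section{Cases (A) and (B)}
We deduce Theorem~\ref{Theorem:1.1}~(a) from a result on a single equation.
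Let $f$ be a source and $u=S(D_1t)u_0+\G_1[f]$.
As a weak form of the inequality $f\le C(1+u)^p$, we assume that
\begin{equation}
\label{eq:3.1}
\G_1^\tau[f\chi_{\{u\le L\}}]\le L\,\omega(\tau L^{p-1}),\qquad L\ge1,\quad\tau>0,
\end{equation}
where $\omega$ is a finite nondecreasing function with $\omega(+0)=0$.
\begin{proposition}
\label{Proposition:3.1}
Let $p>1$ and assume \eqref{eq:3.1}.
Let $x_*\in\R^N$ and $\CC:=B(x_*,2)\times(T/2,T)$. Suppose that
\begin{equation}
\label{eq:3.2}
\G_2[u^q\chi_\CC]\le M
\end{equation}
and that one of the following holds:
\begin{itemize}
\item[{\rm (I)}] $q>p-1$;
\item[{\rm (II)}] $q=p-1$, $p\le p_*$ and $Mf\ge u^p$ in $\CC$.
\end{itemize}
Then $u\le C$ in $B(x_*,1)\times[0,T)$.
The constant $C$ depends only on $N$, $D_1$, $D_2$, $p$, $q$, $T$, $M$, $\omega$
and the supremum of $u$ over $\R^N\times[0,7T/8]$.
\end{proposition}
In the rest of the paper we use the notation
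$$
m:=\frac{2}{p-1},\qquad\lambda(z):=u(z)^{-1/m}.
$$
Note that $mp=m+2$, and that $p\le p_*$ is equivalent to $N-m\le1$.
We call $z=(x,t)$ a {\it good point} if $\lambda(z)\le1$, $\lambda(z)^2<t<T$
and $u\le2^mu(z)$ in $Q(z,\lambda(z))$.
Part~(i) of the next lemma is a backward version of the doubling lemma of
Pol\'a\v{c}ik, Quittner and Souplet \cite{PQS}.
\begin{lemma}
\label{Lemma:3.1}
Let $p>1$ and assume \eqref{eq:3.1}. Let $z=(x,t)$ and $\lambda=\lambda(z)$.
\begin{itemize}
\item[{\rm (i)}]
If $\lambda\le1$ and $4\lambda^2<t<T$, then $Q(z,2\lambda)$ contains a good point $z'$
with $\lambda(z')\le\lambda$.
\item[{\rm (ii)}]
There exists $\kappa\in(0,1)$, depending only on $N$, $D_1$, $p$ and $\omega$, such that
\begin{equation}
\label{eq:3.3}
\big[S(D_1\tau)\big(\chi_{B(x,\lambda)}u(t-\tau)\big)\big](x)\ge\frac12\lambda^{-m},
\qquad0<\tau\le\kappa\lambda^2,
\end{equation}
whenever $z$ is good. In this case, for every $\gamma>0$,
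\begin{equation}
\label{eq:3.4}
\int_{t-\kappa\lambda^2}^t\int_{B(x,\lambda)}u^\gamma\,dy\,ds\ge c_\gamma\lambda^{N+2-m\gamma}.
\end{equation}
\end{itemize}
\end{lemma}
{\bf Proof.}
If $z$ is not good, there is $z'\in Q(z,\lambda)$ with $\lambda(z')<\lambda/2$.
We repeat this with $z'$ in place of $z$.
All cylinders that occur lie in $Q(z,2\lambda)$, where $u$ is bounded.
Hence the procedure stops at a good point, and (i) holds.

Let $z$ be good, $L:=2^m\lambda^{-m}$ and $0<\tau\le\lambda^2$.
In $B(x,\lambda)\times(t-\tau,t]$ the function
$$
u(y,s)-\int_{t-\tau}^s\big[S(D_1(s-s'))(f\chi_{\{u\le L\}})(s')\big](y)\,ds'
$$
solves the homogeneous equation and does not exceed $L$.
By the maximum principle it is at most
$$
\big[S(D_1(s-t+\tau))\big(\chi_{B(x,\lambda)}u(t-\tau)\big)\big](y)
+L\lambda^{-2}\big(|y-x|^2+2ND_1(s-t+\tau)\big).
$$
We put $(y,s)=z$ and use \eqref{eq:3.1} with $L^{p-1}=4\lambda^{-2}$.
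This gives \eqref{eq:3.3} as soon as $2^m(\omega(4\kappa)+2ND_1\kappa)\le1/2$.
Since $G(\cdot,D_1\tau)\le C\tau^{-N/2}$, we get \eqref{eq:3.4} for $\gamma=1$.
For $\gamma>1$ we apply H\"older's inequality,
and for $\gamma<1$ we use $u^\gamma\ge L^{\gamma-1}u$.
$\Box$\vspace{5pt}

\noindent
{\bf Proof of Proposition~\ref{Proposition:3.1}.}
By Lemma~\ref{Lemma:3.1}~(i) it is enough to bound $\lambda_0:=\lambda(z_0)$ from below
for every good point $z_0=(x_0,t_0)$ in $B(x_*,3/2)\times(3T/4,T)$.
Put $R_0:=\min\{1,\sqrt T\}/4$, so that $Q(z_0,R_0)\subset\CC$.
We may assume that $\lambda_0$ is small.

Under assumption (I), \eqref{eq:3.2}, \eqref{eq:3.4} and Lemma~\ref{Lemma:2.1}~(ii) give
$\lambda_0^{N+2-mq}\le C\lambda_0^N$.
As $mq>2$, this is the required bound.

Assume (II). Let $z=(x,t)$ and $Q(z,r)\subset\CC$.
Since $Mu\ge\G_1[u^p\chi_\CC]$, for every $K\ge1$ we have
\begin{equation}
\label{eq:3.5}
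u(y,s)\ge c_Kr^{-N}\iint_{Q(z,r)}u^p
\quad\mbox{if}\quad|y-x|\le Kr,\quad\frac{r^2}{K}\le s-t\le Kr^2,\quad s<T.
\end{equation}
If also $t+2r^2<T$, then the integral of $u^{p-1}$ over $B(x,r)\times(t+r^2,t+2r^2)$
is at most $Cr^N$, by \eqref{eq:3.2} and Lemma~\ref{Lemma:2.1}~(ii).
Comparing this with \eqref{eq:3.5}, we find
\begin{equation}
\label{eq:3.6}
\iint_{Q(z,r)}u^p\le Cr^{N-m}\quad\mbox{if}\quad Q(z,r)\subset\CC,\quad t+2r^2<T.
\end{equation}
\underline{Step 1: The chain.}
Put
$$
A:=1+2^{1+1/m},\qquad A_1:=A\kappa^{-1/2},\qquad A_2:=1+AA_1,\qquad R:=\frac{R_0}{2A_2^2},
$$
and assume that $A\lambda_0<R$.
Let $z_j=(x_j,t_j)$ be a good point with $Q(z_j,A\lambda_j)\subset Q(z_0,R_0)$,
where $\lambda_j:=\lambda(z_j)$.
By \eqref{eq:3.3} there is $y\in B(x_j,\lambda_j)$ with
$u(y,t_j-\kappa\lambda_j^2)\ge u(z_j)/2$.
Lemma~\ref{Lemma:3.1}~(i), applied at this point, yields a good point $z_{j+1}$ with
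\begin{equation}
\label{eq:3.7}
\lambda_{j+1}\le A\lambda_j,\qquad d(z_{j+1},z_j)\le A\lambda_j,\qquad
t_{j+1}\le t_j-\kappa\lambda_j^2.
\end{equation}
Writing $\sigma_j:=(t_0-t_j)^{1/2}$, we infer that $\sigma_1\le A\lambda_0$ and
\begin{equation}
\label{eq:3.8}
\lambda_j\le A\lambda_{j-1}\le A_1\sigma_j,\qquad\sigma_{j+1}\le A_2\sigma_j\qquad(j\ge1).
\end{equation}
In particular, the construction can be continued as long as $d(z_j,z_0)\le R_0/A_2$.
The chain eventually leaves this region:
$u$ is bounded for $t\le t_0$, so the differences $t_j-t_{j+1}$ have a positive lower bound.
Let $J\ge2$ be the first index with $d(z_J,z_0)>R$.

We claim that
\begin{equation}
\label{eq:3.9}
\iint_{Q(z_j,2Ar)}u^p\ge cr^{N-m}\quad\mbox{for}\quad j<J,\quad\lambda_j\le r\le A_1R.
\end{equation}
Note that $Q(z_j,2Ar)\subset Q(z_0,R_0/A_2)$.
Let $l\ge j$ be the first index with $\lambda_j+\dots+\lambda_l\ge r$.
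By \eqref{eq:3.7} we have $\lambda_i\le Ar$ and $d(z_i,z_j)\le Ar$ for $j\le i\le l$.
Thus the sets $B(x_i,\lambda_i)\times(t_i-\kappa\lambda_i^2,t_i)$, $j\le i\le l$,
lie in $Q(z_j,2Ar)$. Their time intervals are disjoint.
Since $N-m\le1$, \eqref{eq:3.4} gives
$$
\iint_{Q(z_j,2Ar)}u^p\ge c\sum_{i=j}^l\lambda_i^{N-m}
\ge c(Ar)^{N-m-1}\sum_{i=j}^l\lambda_i\ge cr^{N-m}.
$$
\underline{Step 2: A bound on the speed.}
We show that there is a constant $\eta\in(0,1)$ with the following property:
\begin{equation}
\label{eq:3.10}
\mbox{if $1\le j<l\le J$ and $|x_l-x_j|\ge\rho:=\sigma_j/4$, then $t_j-t_l\ge\eta\rho^2$.}
\end{equation}
We may assume that $l$ is the first index after $j$ with $|x_l-x_j|\ge\rho$.
Suppose that $t_j-t_l<\eta\rho^2$, where $\delta:=A_1\sqrt\eta<1$.
Then \eqref{eq:3.7} shows that
$$
|x_{i+1}-x_i|\le A\lambda_i\le\delta\rho,\qquad j\le i<l.
$$
Let $\delta\rho\le r\le\rho$. For each integer $n\ge0$ with $(3n+1)r\le\rho$,
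the set $\{3nr\le|x-x_j|<(3n+1)r\}$ contains some $x_i$ with $j\le i<l$.
In this way we select at least $\rho/(4r)$ indices $i$
for which the balls $B(x_i,r)$ are disjoint.
By \eqref{eq:3.5} and \eqref{eq:3.9},
$$
u\ge c_1r^{-m}\quad\mbox{in}\quad B(x_i,r)\times(t_i+r^2,t_i+2r^2).
$$
All these sets lie in $Q^*:=Q((x_j,t_j+2\rho^2),2\rho)\subset\CC$. Hence
$$
|Q^*\cap\{u\ge c_1r^{-m}\}|\ge c\rho r^{N+1},\qquad\delta\rho\le r\le\rho.
$$
Integrating over the levels and using $N-m\le1$ once more, we obtain
$$
\iint_{Q^*}u^p\ge c\int_{\delta\rho}^\rho r^{-mp}\rho r^{N+1}\,\frac{dr}{r}
=c\rho\int_{\delta\rho}^\rho r^{N-m-1}\,\frac{dr}{r}\ge c\rho^{N-m}\log\frac1\delta.
$$
On the other hand, $t_j+10\rho^2<t_0$, so \eqref{eq:3.6} bounds the left-hand side by $C\rho^{N-m}$.
These constants do not depend on $\eta$.
For small $\eta$ this is a contradiction, and \eqref{eq:3.10} holds.
\vspace{3pt}
\newline
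\underline{Step 3: The chain stays in a paraboloid.}
Let $j_0:=1$. As long as it exists, let $j_{n+1}$ be the first index $l\in(j_n,J]$
with $|x_l-x_{j_n}|\ge\sigma_{j_n}/4$.
By \eqref{eq:3.10},
$$
\sigma_{j_{n+1}}^2\ge(1+\eta/16)\,\sigma_{j_n}^2.
$$
By \eqref{eq:3.7} and \eqref{eq:3.8} we have $|x_1-x_0|\le A_1\sigma_1$.
In the same way, $|x_i-x_{j_n}|\le(1+A_1)\sigma_i$ for $j_n\le i\le j_{n+1}$,
and also for $j_n\le i\le J$ if $j_n$ is the last selected index.
Summing a geometric series, we find a constant $K_0\ge1$ with
\begin{equation}
\label{eq:3.11}
|x_j-x_0|\le K_0\sigma_j,\qquad1\le j\le J.
\end{equation}
In particular, $\sigma_J>R/K_0$.
\vspace{3pt}
\newline
\underline{Step 4: Conclusion.}
Put $R_1:=R/(2K_0A_2)$. We may assume that $A\lambda_0<R_1$.
Let $A\lambda_0\le\sigma\le R_1$, and let $j$ be the first index with $\sigma_j\ge2\sigma$.
Then $j\ge2$ and $\sigma_j\le2A_2\sigma\le R/K_0$, so $j<J$.
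We apply \eqref{eq:3.9} with $r=A_1\sigma_j$, and then \eqref{eq:3.5} and \eqref{eq:3.11}.
This gives
$$
u(y,t_0-\sigma^2)\ge c\sigma^{-m},\qquad|y-x_0|\le\sigma.
$$
Consequently
$$
M\ge\G_2[u^{p-1}\chi_\CC](z_0)\ge c\int_{A\lambda_0}^{R_1}\frac{d\sigma}{\sigma}
=c\log\frac{R_1}{A\lambda_0}.
$$
Thus $\lambda_0\ge c$, and the proposition is proved.
$\Box$\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{Theorem:1.1}~(a).}
Put $f:=a_1u^{p_1}v^{q_1}$ and $q:=p_2$.
If $p_2>0$, let $p:=p_1$ in case (B), and choose $\max\{1,p_1\}<p<p_2+1$ in case (A).
If $p_2=0$, let $p:=1$. In every case $p_1\le p\le p_2+1$.

When $p=1$, \eqref{eq:3.1} alone implies that $u$ is bounded.
Indeed, fix $\tau\in(0,T)$ with $\omega(\tau)\le1/2$.
For $T-\tau<T'<T$, let $L$ be the supremum of $1+u$ over $\R^N\times[0,T']$.
Then $u\le\|u(T-\tau)\|_\infty+L/2$ for $T-\tau\le t\le T'$,
which bounds $L$ independently of $T'$.
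It therefore remains to check the hypotheses of Proposition~\ref{Proposition:3.1}.

We prove (i). As $v$ is bounded, \eqref{eq:3.1} holds with $\omega(s)=Cs$.
Moreover, $v\ge S(D_2t)v_0\ge c$ in $\CC$, and $c$ is independent of $x_*$ if $\inf v_0>0$.
Hence $f\ge cu^{p_1}$ in $\CC$,
and \eqref{eq:3.2} follows from $v\ge\G_2[a_2u^{p_2}v^{q_2}]$. This proves (i).

We prove (ii). Put $b:=q_2-q_1-1>0$, $F:=u^{p_2}v^{q_1}$ and
$$
\Omega_n:=\{2^n\inf v_0\le v<2^{n+1}\inf v_0\},\qquad n=0,1,2,\dots.
$$
These sets cover $\R^N\times(0,T)$.
Since $v\ge\G_2[a_2Fv^{1+b}]$, Lemma~\ref{Lemma:2.1}~(i) gives
\begin{equation}
\label{eq:3.12}
\G_2[F\chi_{\Omega_n}]\le C2^{-nb}.
\end{equation}
Summing over $n$ and using $v\ge\inf v_0$, we get $\G_2[u^{p_2}]\le C$.
We also have $f\ge cu^{p_1}$.
For $L\ge1$ put $V_n:=u^{-1}f\chi_{\Omega_n\cap\{u\le L\}}$.
As $u\ge\inf u_0$,
$$
V_n\le CF\chi_{\Omega_n},\qquad V_n\le C2^{nq_1}L^{p-1}.
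$$
Since $f\chi_{\{u\le L\}}\le L\sum_nV_n$,
Lemma~\ref{Lemma:2.2} and \eqref{eq:3.12} yield \eqref{eq:3.1} with
$$
\omega(s)=C\sum_{n=0}^\infty2^{-nb}\log\big(1+2^{n(q_1+b)}s\big).
$$
This function is finite, and $\omega(+0)=0$ by dominated convergence.
All constants are independent of $x_*$, and (ii) is proved.
$\Box$

\section{Cases (C) and (D)}
In case (C) we prescribe a chain of cylinders which approaches the origin along a line,
and we dominate its effect by a supersolution.
\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{Theorem:1.1}~(b).}
Let $p:=p_1>p_*$. Then $N\ge2$, and we can fix $\alpha$ with $1<\alpha<N-m$.
For $j=1,2,\dots$, put
$$
\lambda_j:=j^{-2},\qquad x_j:=(j^{-1},0,\dots,0),\qquad t_j:=2\sum_{i<j}\lambda_i^2,
\qquad T:=\lim_{j\to\infty}t_j,
$$
and let $z_j:=(x_j,t_j)$ and $d_j(z):=\lambda_j+d(z,z_j)$. We use two estimates:
\begin{align}
\label{eq:4.1}
 & \sum_j(\lambda_j/d_j)^\gamma\le C_\gamma\quad\mbox{for}\quad\gamma>1,\\
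\label{eq:4.2}
 & \G_i[d_j^{-\gamma-2}]\le C_\gamma d_j^{-\gamma}\quad\mbox{for}\quad0<\gamma<N,\quad i=1,2.
\end{align}
To prove \eqref{eq:4.1} at $z=(x,t)$,
let $\xi$ be a point of $\{0,x_1,x_2,\dots\}$ nearest to $x$.
Then $|x_j-\xi|\le2d_j(z)$. If $\xi=0$, we have $\lambda_j/|x_j-\xi|=1/j$.
If $\xi=x_i$ and $j\ne i$, we have
$$
\frac{\lambda_j}{|x_j-\xi|}=\frac{i}{j|i-j|}\le\frac1j+\frac1{|i-j|}.
$$
Together with $\lambda_i\le d_i$, this gives \eqref{eq:4.1}.
To prove \eqref{eq:4.2}, we bound the kernel by $Cd(z,z')^{-N}$.
Where $d(z,z')\le d_j(z)/2$, we have $d_j(z')\ge d_j(z)/2$,
and this region contributes at most $Cd_j(z)^{-\gamma}$.
Elsewhere $d(z,z')\ge c\max\{d_j(z),d(z',z_j)\}$, and the contribution is at most
$$
C\int_0^\infty\max\{d_j(z),r\}^{-N}r^{-\gamma-2}r^{N+1}\,dr\le Cd_j(z)^{-\gamma}.
$$
\underline{Step 1: Construction of $u$.}
Fix $\zeta\in C_0^\infty(B(0,1)\times(0,1))$ with $0\le\zeta\le1$ and $\zeta\not\equiv0$. Put
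$$
f(x,t):=\sum_j\lambda_j^{-m-2}\,\zeta\left(\frac{x-x_j}{\lambda_j},\frac{t-t_j}{\lambda_j^2}\right),
$$
$$
U:=\sum_j(\lambda_j/d_j)^\alpha d_j^{-m},\qquad g:=\sum_j(\lambda_j/d_j)^\alpha d_j^{-m-2}.
$$
Then $f\le Cg$. By Jensen's inequality and \eqref{eq:4.1} we have $U^p\le Cg$.
By \eqref{eq:4.2} with $\gamma=\alpha+m$ we have $\G_1[g]\le CU$.
Choosing first $C_1$ large and then $\epsilon>0$ small,
we see that $\overline u:=C_1(1+U)$ satisfies
$$
\overline u\ge1+\G_1[f+\epsilon\overline u^p].
$$
By \eqref{eq:4.1}, $\overline u$ is bounded outside every neighborhood of the point $(0,T)$.
Monotone iteration starting from the constant $1$ yields a function $u$ with
$$
u=1+\G_1[f+\epsilon u^p],\qquad1\le u\le\overline u,
$$
and $u$ is smooth in $\R^N\times[0,T)$ by parabolic regularity.

Let $Q_j:=B(x_j,\lambda_j)\times(t_j,t_j+\lambda_j^2)$.
If $(x,t)\in Q_{j+1}$ and $(y,s)\in Q_j$,
then $|x-y|\le3\lambda_j$ and $\lambda_j^2\le t-s\le3\lambda_j^2$.
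Since $\lambda_j\le4\lambda_{j+1}$, it follows that
$u\ge\G_1[f]\ge c\lambda_{j+1}^{-m}$ in $Q_{j+1}$. Also $u\ge1$ in $Q_1$.
Hence $u$ is unbounded and $f\le Cu^p$. In other words,
\begin{equation}
\label{eq:4.3}
\partial_tu=D_1\Delta u+a(x,t)u^p,\qquad\epsilon\le a\le C.
\end{equation}
\underline{Step 2: Construction of $v$.}
Put $\theta:=(\alpha-1)/2$ and $\beta:=\min\{\theta(p-1),1/2\}$.
By \eqref{eq:4.1} with $\gamma=1+\theta$ we have
$U\le C\sup_j(\lambda_j/d_j)^\theta d_j^{-m}$, so that
\begin{equation}
\label{eq:4.4}
U^{p-1}\le C\sup_j\lambda_j^\beta d_j^{-2-\beta}.
\end{equation}
Fix $z$ and $j$. If $d_j\ge1$, the $j$th term in \eqref{eq:4.4} is at most $1$.
Otherwise, as $\lambda_1=1$, there is a largest $l\le j$ with
$\lambda_l+\dots+\lambda_j\ge d_j$.
Since $\lambda_i\le4\lambda_{i+1}$ and $d(z_i,z_{i+1})\le8\lambda_{i+1}$,
we have $d_i\le13d_j$ for $l\le i\le j$. Also $\lambda_i\ge\lambda_j$ for these $i$. Therefore
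$$
\sum_{i=l}^j\lambda_i^{1+\beta}d_i^{-3-\beta}
\ge c\lambda_j^\beta d_j^{-3-\beta}\sum_{i=l}^j\lambda_i\ge c\lambda_j^\beta d_j^{-2-\beta}.
$$
It follows that $u^{p-1}\le C+C\sum_i\lambda_i^{1+\beta}d_i^{-3-\beta}$.
Applying \eqref{eq:4.2} and \eqref{eq:4.1} with $\gamma=1+\beta\in(1,N)$, we conclude that
$$
v:=1+\G_2[u^{p-1}]\le C+C\sum_i(\lambda_i/d_i)^{1+\beta}\le C.
$$
By \eqref{eq:4.3}, $(u,v)$ solves problem~(P) with $a_1:=av^{-q_1}$ and $a_2:=v^{-q_2}$.
These coefficients are smooth and satisfy \eqref{eq:1.1}.
$\Box$\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{Theorem:1.1}~(c).}
Let $L:=\inf u_0\ge1$ and $b:=p_1-p_2-1>0$.
The reaction terms are locally Lipschitz continuous for $u,v\ge1$.
Hence there is a maximal solution, and it satisfies $u\ge L$ and $v\ge1$.
As $p_1>1$, comparison with $y'=(\inf a_1)y^{p_1}$ shows that
its existence time $T$ is at most $1$ when $L$ is large.
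Put $\Omega_n:=\{2^nL\le u<2^{n+1}L\}$.
Lemma~\ref{Lemma:2.1}~(i) gives $\G_1[u^{p_2}\chi_{\Omega_n}]\le C(2^nL)^{-b}$,
with $C$ independent of $n$ and $L$. By Lemma~\ref{Lemma:2.2},
$$
\G_2[u^{p_2}]\le C\sum_{n=0}^\infty(2^nL)^{-b}\log\big(1+(2^nL)^{p_2+b}\big),
$$
and the right-hand side tends to $0$ as $L\to\infty$.
Thus, for large $L$, we have $v\le1+C\G_2[u^{p_2}]\le3/2$ as long as $v\le2$.
By the continuity of $\|v(t)\|_\infty$, we get $v\le3/2$ in $\R^N\times[0,T)$.
Since $T$ is maximal, $u$ is unbounded.
$\Box$

\section{Proof of Theorem~\ref{Theorem:1.2}}
The main point is the critical case.
\begin{proposition}
\label{Proposition:5.1}
Let $p_1=p_2+1>1$ satisfy \eqref{eq:1.3}, and let $(u,v)$ be a solution to problem~{\rm (P')}
in $\R^N\times[0,T)$. If $v$ is bounded, then so is $u$.
\end{proposition}
After a dilation in $x$ we may assume that $D_1=1$. With $p:=p_1$ we have
\begin{equation}
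\label{eq:5.1}
\partial_tu=\Delta u+u^p+h,\qquad0\le h\le M,\qquad\G_2[u^{p-1}]\le M
\end{equation}
for some $M>0$. In particular, \eqref{eq:3.1} holds with $\omega(s)=(1+M)s$.
By Schauder estimates, $\nabla u$, $\nabla^2u$ and $\partial_tu$ are continuous and bounded
in $\R^N\times I$ for every compact interval $I\subset(0,T)$.
The constants below may depend on the solution. Put
$$
k:=\frac{2(p+1)}{p-1}=2m+2.
$$
Condition~\eqref{eq:1.3} says that either $k>N$ or $k$ is not an integer.

We first derive the estimates of \cite{GK1} in the presence of $h$.
For $z=(x,t)$ with $T/2\le t<T$ and for $0<\tau\le T/4$, let
$$
w(y,s):=\tau^{m/2}u(x+\sqrt\tau y,t-\tau),\qquad s:=-\log\tau,\qquad\varrho(y):=G(y,1),
$$
$$
E(z,\tau):=\int_{\R^N}\left(\frac12|\nabla w|^2+\frac m4w^2-\frac{w^{p+1}}{p+1}\right)\varrho\,dy.
$$
Then $\partial_sw=\varrho^{-1}{\rm div}(\varrho\nabla w)-\frac m2w+w^p+\tilde h$
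with $0\le\tilde h\le M\tau^{1+m/2}$. Hence
\begin{align}
\label{eq:5.2}
 & \frac{dE}{ds}\le-\frac12\int|\partial_sw|^2\varrho\,dy+\frac{M^2}{2}\tau^{2+m},\\
\label{eq:5.3}
 & \frac12\frac d{ds}\int w^2\varrho\,dy\ge-2E+\frac{p-1}{p+1}\int w^{p+1}\varrho\,dy.
\end{align}
The quantity $E(z,T/4)$ is bounded uniformly in $z$.
Since $t<T$, both $E$ and $\int w^2\varrho\,dy$ tend to $0$ as $s\to\infty$.
Thus \eqref{eq:5.2} gives $\iint|\partial_sw|^2\varrho\,dy\,ds\le C$ and
\begin{equation}
\label{eq:5.4}
E(z,\tau)\le C,\qquad E(z,\tau')\le E(z,\tau)+C\tau\quad\mbox{for}\quad\tau'\le\tau.
\end{equation}
If $\int w^2\varrho\,dy$ ever exceeded a suitable constant,
then by \eqref{eq:5.3} and Jensen's inequality it would increase from then on,
which is impossible. So it is bounded uniformly in $z$ and $s$.
Integrating \eqref{eq:5.3} and using $E\le C$, we bound the integral of
$(w^{p+1}+|\nabla w|^2)\varrho$ over $\R^N\times(s,s+1)$.
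Since $\tau^{1+m/2}\partial_tu=\partial_sw+\frac m2w+\frac12y\cdot\nabla w$, we arrive at
\begin{equation}
\label{eq:5.5}
\int_{t-2r^2}^{t-r^2}\int_{B(x,r)}\big(F_r+r^2|\partial_tu|^2\big)\le Cr^{N+2-k},
\qquad F_r:=|\nabla u|^2+u^{p+1}+r^{-2}u^2,
\end{equation}
for $x\in\R^N$, $T/2\le t<T$ and $r^2\le T/8$.
Summation over a covering of $\R^N$ by balls of radius $r$ gives, for $K\ge1$,
\begin{equation}
\label{eq:5.6}
r^{k-2}\int_{r^2}^{2r^2}\int_{\{|y-x|\ge Kr\}}F_r(y,t-\tau)G(x-y,\tau)\,dy\,d\tau\le Ce^{-K^2/16}.
\end{equation}
Fix a continuous function $\phi\ge0$ with compact support in $(1,2)$ and $\int\phi=1$, and put
$$
\overline E(z,r):=\int_1^2E(z,r^2\theta)\phi(\theta)\,d\theta.
$$
The following lemma is an $\epsilon$-regularity statement of the kind found in \cite{CDZ, GK2}.
\begin{lemma}
\label{Lemma:5.1}
There exist $\epsilon_0,r_0>0$ with the following property.
If $z_0\in\R^N\times[3T/4,T)$, $0<r\le r_0$ and $u(z_0)\ge(r/2)^{-m}$,
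then $\overline E(z,r)\ge\epsilon_0$ for some $z\in Q(z_0,r)$.
\end{lemma}
{\bf Proof.}
By Lemma~\ref{Lemma:3.1}~(i) there is a good point $z=(x,t)\in Q(z_0,r)$
with $\lambda:=\lambda(z)\le r/2$.
Let $\delta>0$ satisfy $2\delta^2\le\kappa$, and let $\delta^2\lambda^2\le\tau\le2\delta^2\lambda^2$.
By \eqref{eq:3.3} and Jensen's inequality, $\int w^2\varrho\,dy\ge\delta^{2m}/4$.
For $\sqrt\tau|y|\le\lambda$ we have $w^{p+1}\le C\delta^{2m+2}$.
The remaining region is covered by \eqref{eq:5.6} with radius $\delta\lambda$ and $K=1/\delta$.
Therefore
$$
\overline E(z,\delta\lambda)\ge\frac m{16}\delta^{2m}-C\delta^{2m+2}-Ce^{-1/(16\delta^2)}.
$$
We fix $\delta$ so that the right-hand side is positive, and call its value $2\epsilon_0$.
By \eqref{eq:5.4}, $\overline E(z,r)\ge2\epsilon_0-Cr^2\ge\epsilon_0$ if $r_0$ is small.
$\Box$\vspace{5pt}

\noindent
{\bf Proof of Proposition~\ref{Proposition:5.1}.}
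Suppose that $u$ is unbounded.
\vspace{3pt}
\newline
\underline{Step 1: Choice of scales.}
Choose $(x_n,t_n)$ with $u(x_n,t_n)\ge n^{m(n+1)}$. Then $t_n\to T$.
The $n$ intervals $(n^{-2i-1},n^{-2i+1})$, $i=1,\dots,n$, are disjoint.
By \eqref{eq:5.1}, for large $n$ there is $r_n\in\{n^{-1},\dots,n^{-n}\}$ such that
$$
\int_{r_n^2/n}^{nr_n^2}\big[S(D_2\tau)u(t_n-\tau)^{p-1}\big](x_n)\,d\tau\le\frac Mn.
$$
Put $u_n(x,t):=r_n^mu(x_n+r_nx,t_n+r_n^2t)$ for $t\le0$, and $H:=\R^N\times(-\infty,0)$.
Then $u_n(0,0)\to\infty$ and $u_n^{p-1}\to0$ in $L^1_{\rm loc}(H)$.
Moreover, $u_n$ solves the equation in \eqref{eq:5.1} with $h$ replaced by $h_n$,
where $h_n\to0$ uniformly.
Let $E_n$ and $\overline E_n$ be the energies of $u_n$.
By scale invariance, the bound $E_n\le C$, \eqref{eq:5.5}, \eqref{eq:5.6} and Lemma~\ref{Lemma:5.1}
hold for $u_n$ with the same constants,
provided that $t\le0$, $\tau$ and $r$ stay in bounded sets and $n$ is large.

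By \eqref{eq:5.5}, $\{u_n\}$ is bounded in $L^{p+1}_{\rm loc}(H)$.
Hence $u_n\to0$ in $L^2_{\rm loc}(H)$.
Along a subsequence we have, as Radon measures in $H$,
$$
|\nabla u_n|^2\rightharpoonup\mu,\qquad
\nabla u_n\otimes\nabla u_n\rightharpoonup{\bf A}\mu,\qquad
\partial_tu_n\nabla u_n\rightharpoonup\Sigma,
$$
where ${\bf A}(z)$ is a nonnegative symmetric matrix of trace $1$. The identities
\begin{align*}
 & \frac12(\partial_t-\Delta)u_n^2=u_n^{p+1}+h_nu_n-|\nabla u_n|^2,\\
 & {\rm div}\left[\left(\frac{|\nabla u_n|^2}2-\frac{u_n^{p+1}}{p+1}\right){\bf I}
-\nabla u_n\otimes\nabla u_n\right]=(h_n-\partial_tu_n)\nabla u_n
\end{align*}
show that $u_n^{p+1}\rightharpoonup\mu$ and, since $\frac12-\frac1{p+1}=\frac1k$, that
\begin{equation}
\label{eq:5.7}
{\rm div}_x\big[({\bf I}-k{\bf A})\mu\big]=-k\Sigma.
\end{equation}
\underline{Step 2: Bounds for $\mu$.}
Let $z_n\to z=(x,t)$ in $\overline H$ and $r>0$.
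The tails are controlled by \eqref{eq:5.6}, so
\begin{equation}
\label{eq:5.8}
\lim_{n\to\infty}\overline E_n(z_n,r)
=\frac1{kr^2}\int\phi\left(\frac{t-s}{r^2}\right)(t-s)^{k/2}G(x-y,t-s)\,d\mu(y,s).
\end{equation}
This holds for every admissible choice of $\phi$,
and the left-hand side is bounded by a constant independent of $\phi$, $z$ and $r$.
Varying $\phi$ and $t\le0$, we obtain
\begin{equation}
\label{eq:5.9}
\mu(B(x,r)\times I)\le Cr^{N-k}|I|
\quad\mbox{for all intervals}\quad I\subset(-\infty,-r^2).
\end{equation}
We return to the fixed function $\phi$.
Let $z_*\in\overline H$ be a point in no neighborhood of which $\{u_n\}$ is uniformly bounded.
Given $r>0$, Lemma~\ref{Lemma:5.1} yields, along a subsequence,
points $z_n\to z\in Q(z_*,r)$ with $\overline E_n(z_n,r)\ge\epsilon_0$.
By \eqref{eq:5.6} there is a constant $K$ such that the region $|y-x|>Kr$
contributes at most $\epsilon_0/2$ to \eqref{eq:5.8}.
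Hence $\mu(Q(z_*,(K+2)r)\cap H)\ge cr^{N+2-k}$. As $r$ is arbitrary,
\begin{equation}
\label{eq:5.10}
\mu(Q(z_*,r)\cap H)\ge cr^{N+2-k},\qquad r>0.
\end{equation}
This applies to $z_*=(0,0)$, so $\mu\ne0$.
It also applies to every $z_*\in H$ in the support of $\mu$,
because $u_n^{p+1}\to0$ in $L^1_{\rm loc}$ on any open set where $\{u_n\}$ is uniformly bounded.
\vspace{3pt}
\newline
\underline{Step 3: Contradiction.}
Let $z_*\in H$ be in the support of $\mu$.
Using \eqref{eq:5.9} with one fixed ball, we see that $\mu(Q(z_*,r))=O(r^2)$ as $r\to0$.
If $k>N$, this contradicts \eqref{eq:5.10}.

So assume that $k<N$ and that $k$ is not an integer.
We use a blow-up argument of the type introduced by Ambrosio and Soner \cite{AS}.
Let $P(z,r)$ denote the closed ball for the metric $d$.
By \eqref{eq:5.9} and \eqref{eq:5.10},
$$
cr^{N+2-k}\le\mu(P(z,r))\le Cr^{N+2-k}
$$
for $z$ in the support of $\mu$ and small $r$, locally uniformly in $H$.
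Thus $\mu$ is locally doubling, and the differentiation theorems for measures apply
(see \cite[Sections~2.8 and 2.9]{F}).
We choose $z_*=(x_*,t_*)$ in the support of $\mu$ which is a $\mu$-Lebesgue point of ${\bf A}$
and satisfies $|\Sigma|(P(z_*,r))=O(\mu(P(z_*,r)))$ as $r\to0$. Define $\mu_r$ by
$$
\int\varphi\,d\mu_r:=r^{k-N-2}\int\varphi\left(\frac{x-x_*}r,\frac{t-t_*}{r^2}\right)d\mu(x,t).
$$
Along a sequence $r\to0$ these measures converge to a Radon measure $\nu$ in $\R^{N+1}$ with
\begin{equation}
\label{eq:5.11}
\nu(P(0,\rho))\ge c\rho^{N+2-k},\qquad\nu(B(0,2)\times I)\le C|I|
\end{equation}
for all $\rho>0$ and all intervals $I$.
By \eqref{eq:5.7} and the choice of $z_*$, for every test function $\varphi$,
$$
\int({\bf I}-k{\bf A}(z_*))\nabla_x\varphi\,d\mu_r=o(1)+O(r)\quad\mbox{as}\quad r\to0.
$$
Hence $\nu$ is invariant under translations by the vectors in the range of
the symmetric matrix ${\bf I}-k{\bf A}(z_*)$.
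Let $j$ be the dimension of its kernel, that is,
the multiplicity of $1/k$ as an eigenvalue of ${\bf A}(z_*)$.
Since ${\bf A}(z_*)$ is nonnegative and has trace $1$, we have $j\le k$.
As $k$ is not an integer, $j<k$.
For $\rho<1$, the set $B(0,2)\times[-\rho^2,\rho^2]$ contains at least $c\rho^{j-N}$
disjoint translates of $P(0,\rho)$ by such vectors.
The second inequality in \eqref{eq:5.11} now gives
$$
\nu(P(0,\rho))\le C\rho^{N+2-j}.
$$
For small $\rho$ this contradicts the first one. Therefore $u$ is bounded.
$\Box$\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{Theorem:1.2}.}
Let $p_1\le p_2+1$, and let $v$ be bounded.
If $p_1\le1$, then $u$ is bounded by Gronwall's inequality.
If $1<p_1<p_2+1$, then \eqref{eq:3.1} holds with $p=p_1$ and $\omega(s)=Cs$,
and $\G_2[u^{p_2}]\le v$.
So $u$ is bounded by Proposition~\ref{Proposition:3.1}~(I).
If $1<p_1=p_2+1$, we apply Proposition~\ref{Proposition:5.1}.

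Conversely, let $p_1>p_2+1$, and consider the spatially constant maximal solution
with $(u_0,v_0)=(L,1)$.
Since $u'\ge u^{p_1}$, its existence time $T$ satisfies
$$
T\le\int_L^\infty\xi^{-p_1}\,d\xi,\qquad
\int_0^Tu^{p_2}\,dt\le\int_L^\infty\xi^{p_2-p_1}\,d\xi.
$$
Both bounds tend to $0$ as $L\to\infty$.
For large $L$ it follows that $v\le2$ on $[0,T)$, and $u$ blows up alone.
$\Box$

\begin{thebibliography}{99}
\bibitem{AS}
L. Ambrosio and H. M. Soner,
A measure theoretic approach to higher codimension mean curvature flows,
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 25} (1997), 27--49.
\bibitem{BQR}
C. Br\"andle, F. Quir\'os and J. D. Rossi,
Non-simultaneous blow-up for a quasilinear parabolic system with reaction at the boundary,
Commun. Pure Appl. Anal. {\bf 4} (2005), 523--536.
\bibitem{CDZ}
K.-S. Chou, S.-Z. Du and G.-F. Zheng,
On partial regularity of the borderline solution of semilinear parabolic problems,
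Calc. Var. Partial Differential Equations {\bf 30} (2007), 251--275.
\bibitem{DF}
L. M. Del Pezzo and R. Ferreira,
Non-simultaneous blow-up for a system with local and non-local diffusion,
arXiv:2210.14050.
\bibitem{EL}
M. Escobedo and H. A. Levine,
Critical blowup and global existence numbers for a weakly coupled system of reaction-diffusion equations,
Arch. Rational Mech. Anal. {\bf 129} (1995), 47--100.
\bibitem{F}
H. Federer, {\it Geometric Measure Theory}, Springer, New York, 1969.
\bibitem{GK1}
Y. Giga and R. V. Kohn,
Characterizing blowup using similarity variables,
Indiana Univ. Math. J. {\bf 36} (1987), 1--40.
\bibitem{GK2}
Y. Giga and R. V. Kohn,
Nondegeneracy of blowup for semilinear heat equations,
Comm. Pure Appl. Math. {\bf 42} (1989), 845--884.
\bibitem{PQS}
P. Pol\'a\v{c}ik, P. Quittner and Ph. Souplet,
Singularity and decay estimates in superlinear problems via Liouville-type theorems, I:
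Elliptic equations and systems,
Duke Math. J. {\bf 139} (2007), 555--579.
\bibitem{QR}
F. Quir\'os and J. D. Rossi,
Non-simultaneous blow-up in a semilinear parabolic system,
Z. Angew. Math. Phys. {\bf 52} (2001), 342--346.
\bibitem{QS}
P. Quittner and Ph. Souplet,
Oscillatory blow-up and gradient estimates for semilinear heat equations,
arXiv:2608.14257.
\bibitem{RS}
J. D. Rossi and Ph. Souplet,
Coexistence of simultaneous and nonsimultaneous blow-up in a semilinear parabolic system,
Differential Integral Equations {\bf 18} (2005), 405--418.
\bibitem{ST}
Ph. Souplet and S. Tayachi,
Optimal condition for non-simultaneous blow-up in a reaction-diffusion system,
J. Math. Soc. Japan {\bf 56} (2004), 571--584.
\bibitem{WW}
K. Wang and J. Wei,
Refined blowup analysis and nonexistence of Type II blowups for an energy critical nonlinear heat equation,
arXiv:2101.07186.
\bibitem{WWW}
K. Wang, J. Wei and K. Wu,
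A Liouville theorem for supercritical Fujita equation and its applications,
arXiv:2501.03574.
\end{thebibliography}
\end{document}
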